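\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{Slopes of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every planar graph with $n$ vertices has a crossing-free straight-line drawing with at most $(\frac53+o(1))n$ slopes. This answers a question of Dujmovi\'c, Eppstein, Suderman and Wood, who obtained $2n+O(1)$ slopes and asked whether the coefficient $2$ can be lowered. For a triangulation with a prescribed outer face, in which no two vertices have more than $t$ common neighbors, we obtain $n+3t+o(n)$ slopes. This is sharp for all $8\le t\le n/3$.
\end{abstract}

\section{Introduction}

Wagner \cite{Wagner} and F\'ary \cite{Fary} showed that every planar graph can be drawn without crossings using straight edges. In 2007 Dujmovi\'c, Eppstein, Suderman and Wood \cite{DESW} studied how many different slopes such a drawing needs. They showed that $2n+O(1)$ slopes suffice for a graph with $n$ vertices, and that this is optimal if the outer face is prescribed. When the outer face may be chosen, their lower bound is only about $n$. They asked \cite[Open Problem 2]{DESW} whether there is an $\eps>0$ for which every planar triangulation can be drawn with $(2-\eps)n+O(1)$ slopes.

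Later work gave bounds in terms of the maximum degree $\Delta$. Jel\'inek et al.\ \cite{JJKLTV} obtained $O(\Delta^5)$ slopes for planar partial $3$-trees, and Keszegh, Pach and P\'alv\"olgyi \cite{KPP} obtained $2^{O(\Delta)}$ for all planar graphs. For general planar graphs with no restriction on the degrees, $2n+O(1)$ has, to our knowledge, remained the best bound.

In this paper we answer the question: $(\frac53+o(1))n$ slopes always suffice (Theorem \ref{free}). We do not know the optimal coefficient, and conjecture that it is $1$.

Our other result is sharp, and identifies what forces a triangulation with a prescribed outer face to use more than $n$ slopes. If no two vertices have more than $t$ common neighbors, then $n+3t+o(n)$ slopes suffice, and for $8\le t\le n/3$ there are examples needing $n+3t-4$ (Theorem \ref{fixed}).

The proofs start from a pattern of circles overlapping at an angle just under $\pi/3$. As in \cite{KPP}, rounding the centers leaves boundedly many slopes on the edges joining vertices of small degree. The other edges number at most about one per vertex, except that the common neighbors of two vertices of large degree contribute two each. These common neighbors are arranged in strings. We cut each string into pieces and rescale the pieces, which keeps their edge directions fixed, until one of the two edges at each common neighbor takes its slope from a list shared by all the strings. The overlap of the circles provides the room needed to reach these slopes.
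\bigskip

All graphs are simple, and a \emph{drawing} is a crossing-free straight-line embedding. A drawing of a \emph{plane} triangulation is required to have the given embedding and outer face. We measure slopes as angles modulo $\pi$. To check that a placement of the vertices of a triangulated disk is a drawing, we use the standard criterion: it suffices that the boundary is a simple polygon and that every inner face is a positively oriented nondegenerate triangle.

\section{Background on circle patterns}

We use the following case of the Andreev--Thurston theorem.

\begin{theorem}[\cite{Andreev,Thurston}, see \cite{MR}]\label{AT}
Let $G$ be a plane triangulation with at least five vertices, and let $\phi_e\in[0,\pi/3)$ for each edge $e$. Then there are radii $r_v>0$ and a drawing of $G$ in which every edge $uv$ satisfies
\begin{equation}\label{length}
|uv|^2=r_u^2+r_v^2+2r_ur_v\cos\phi_{uv}.
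\end{equation}
The radii of the three outer vertices may be prescribed.
\end{theorem}

Equation (\ref{length}) says that the circles of radii $r_u,r_v$ about $u,v$ overlap at angle $\phi_{uv}$. The theorem is usually stated on the sphere, for angles up to $\pi/2$, with conditions on cycles of length $3$ and $4$ which are automatic in our range. The planar form is obtained by projecting from a point in the gap between the three outer circles, and the outer radii are adjusted by a M\"obius transformation.

We need three consequences of (\ref{length}). Overlapping circles are also used to control angles in \cite{KW}, and part (c) is a version of the ring lemma of Rodin and Sullivan \cite{RS}; see also \cite{He}.

\begin{lemma}\label{pattern}
In Theorem \ref{AT} suppose that $\phi_e\le\phi$ for all $e$, where $0<\phi<\pi/3$.
\begin{enumerate}
\item[(a)] In an inner face, the angle opposite an edge $e$ is less than $\pi-\phi_e$.
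\item[(b)] Any two distinct vertices satisfy $|uv|^2\ge r_u^2+r_v^2+2r_ur_v\cos\phi$.
\item[(c)] Let $v$ be an inner vertex of degree at most $d$, with $\phi_e=\phi$ on all edges at $v$. Then every neighbor $u$ of $v$ has $r_u\ge\kappa r_v$, where $\kappa=\kappa(\phi,d)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The angle $\theta$ at $u$ in a face $uvw$ satisfies
\begin{equation}\label{cosine}
\cos\theta=\frac{r_u^2+r_ur_v\cos\phi_{uv}+r_ur_w\cos\phi_{uw}-r_vr_w\cos\phi_{vw}}{|uv|\,|uw|}.
\end{equation}
Since $|uv|\ge r_v$ and $|uw|\ge r_w$, this exceeds $-\cos\phi_{vw}$.

(b) For adjacent vertices this follows from (\ref{length}). In a face $uvw$, a point $p=(1-s)v+sw$ of the side opposite $u$ satisfies
$$|up|^2=(1-s)|uv|^2+s|uw|^2-s(1-s)|vw|^2\ge r_u^2+\big((1-s)r_v-sr_w\big)^2.$$
So a segment which starts at $u$ and stays in the outer triangle travels a distance at least $r_u$ before leaving the open star of $u$. Nonadjacent vertices have disjoint open stars, so their distance is at least the sum of their radii.

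(c) Take a sequence of counterexamples with $r_v=1$, in which the radius of some neighbor tends to $0$. Passing to a subsequence, the degree of $v$ is constant, and the radius of each neighbor either tends to $0$ or is bounded below. The radii cannot all tend to $0$, since the angles at $v$ sum to $2\pi$. So there are consecutive neighbors $a,u_1,\dots,u_k,b$ with $k\ge1$, all $r_{u_i}\to0$, and $r_a,r_b$ bounded below.

By (\ref{cosine}) the angles $vu_1a$ and $vu_kb$ tend to $\pi-\phi$. They open in opposite senses, and $|u_1u_k|\to0$, so the angle $au_1b$ tends to $2\phi$. In particular $a\ne b$. As $|u_1a|=r_a+o(1)$ and $|u_1b|=r_b+o(1)$, we get
$$|ab|^2=r_a^2+r_b^2-2r_ar_b\cos2\phi+o(r_ar_b).$$
This contradicts (b), because $-\cos2\phi<\cos\phi$.
\end{proof}

\section{Beads and strings}

Fix a large multiple $N$ of $3$, and put
$$\gamma=\pi/N,\qquad \phi=\pi/3-\gamma,\qquad D=N^4.$$
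Constants implied by $O(\cdot)$ are absolute, and $C_N$ denotes a quantity depending only on $N$.

\subsection{The shape of a bead}

A \emph{bead} is a triangulated disk with counterclockwise boundary cycle $z,y,w,y'$ and with no edge $zw$. We call $z,w$ its \emph{poles} and $y,y'$ its \emph{tips}. The neighbors of either pole form a path from $y$ to $y'$. An edge of a bead is \emph{cheap} if neither endpoint is a pole and both have degree at most $D$ in the bead.

\begin{lemma}\label{model}
There is a finite set $\Sigma$ of slopes, depending only on $N$, with the following property. For every bead and every $\psi\in\{\gamma,2\gamma,\dots,\phi\}$, the vertices of the bead can be placed so that
\begin{enumerate}
\item[(a)] its faces are positively oriented, with all angles at most $2\pi/3+2\gamma$;
\item[(b)] every vertex other than the poles sees $z$ in direction $\pi+\psi/2$ and $w$ in direction $-\psi/2$, up to an error of $\gamma$;
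\item[(c)] every cheap edge has slope in $\Sigma$.
\end{enumerate}
\end{lemma}

We fix one such placement for each bead and each $\psi$, and call it a \emph{model}.

\begin{proof}
Add the edge $zw$ so that $zwy$ is a face, and add a vertex $x$ joined to $z,y',w$. This gives a plane triangulation with outer face $zwx$. Apply Theorem \ref{AT} with angle $\psi$ on $zw$ and $\phi$ on all other edges, with $r_z=r_w=1$, and with the vector from $z$ to $w$ in direction $0$. By Lemma \ref{pattern}(a), the faces of the bead have angles less than $2\pi/3+\gamma$.

As $r_x\to0$, the outer triangle tends to an isosceles triangle with legs of length $1$ and base angles $\psi/2$. Its apex is its only point at distance at least $1$ from both $z$ and $w$. By Lemma \ref{pattern}(b) all vertices other than the poles tend to the apex. Take $r_x$ so small that (b) holds with error $\gamma/2$.

Now we round, following \cite{KPP}. For each non-pole vertex $v$ of degree at most $D$ in the bead, let $k_v$ be the largest integer with $2^{k_v}\le\gamma r_v/100$, and move $v$ to a nearest point of $2^{k_v}\Z^2$. Since $|uv|\ge\max(r_u,r_v)$, the direction between any two vertices changes by less than $\gamma/10$. The largest angle of each face of the bead was between $\pi/3$ and $2\pi/3+\gamma$, so the face remains positively oriented. This proves (a) and (b).

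If $uv$ is cheap, then Lemma \ref{pattern}(c) with $d=D+1$ bounds $r_u/r_v$ and $r_v/r_u$. So the new edge vector lies in $2^k\Z^2$ and has length at most $C_N2^k$, where $k=\min(k_u,k_v)$. There are at most $C_N$ possible slopes of such vectors.
\end{proof}

In a model, a face containing a pole has angle at most $2\gamma$ at that pole. Hence
\begin{equation}\label{needle}
\text{its other two angles lie in }[\pi/3-4\gamma,\ 2\pi/3+2\gamma].
\end{equation}

A few beads will be drawn with no control on their slopes.

\begin{lemma}\label{anyquad}
A bead can be drawn in any quadrilateral for which $zyy'$ and $ywy'$ are positively oriented. This includes convex quadrilaterals, and those in which $y$ is interior to the triangle $zwy'$.
\end{lemma}

\begin{proof}
Take the model with $\psi=\gamma$. By (\ref{needle}) the height increases strictly along the path of neighbors of either pole. Put the poles in their given positions. To the other vertices apply an orientation-preserving affine map which sends $y,y'$ to their given positions and the horizontal unit vector to a very short vector. Faces not containing a pole remain positively oriented. As the short vector tends to $0$, both paths tend to subdivisions of the segment $yy'$, so the faces at the poles are eventually positively oriented too.
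\end{proof}

\subsection{From beads to chains}

A \emph{string} is a plane triangulation with an outer edge $zw$, together with a sequence $y_1,\dots,y_m$ of common neighbors of $z$ and $w$, called \emph{knots}. We require that the triangles $zwy_i$ are nested in this order, that $zwy_1$ is an inner face, and that $zwy_m$ is the outer boundary. The region between two consecutive knots is a bead with poles $z,w$. A \emph{chain} is a run of consecutive knots, together with the beads between them.

Suppose $z$ and $w$ have been placed in the plane. For a point $p$, let $\alpha(p)$ and $\beta(p)$ be the angles of the triangle $zwp$ at $z$ and at $w$.

\begin{lemma}\label{chain}
There is an absolute integer $c\ge1$, and for every finite set of chains there is an $\eta\in(0,\gamma/4)$, such that the following holds for each chain $y_1,\dots,y_m$ in the set. Let $zwp$ be a positively oriented triangle with $\alpha(p)\ge\gamma$ and $\alpha(p)+\beta(p)\le\phi$, and let
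$$\alpha(p)=\alpha_1<\alpha_2<\dots<\alpha_m\le\alpha_1+2\eta.$$
Then the chain can be placed so that
\begin{enumerate}
\item[(i)] $y_1=p$, $\alpha(y_i)=\alpha_i$, and $\beta(y_1)<\dots<\beta(y_m)$;
\item[(ii)] $\alpha(y_m)/\alpha(p)$ and $\beta(y_m)/\beta(p)$ are at most $1+N^{-3}$;
\item[(iii)] the faces of its beads are positively oriented, with all angles at most $2\pi/3+c\gamma$;
\item[(iv)] its cheap edges have slopes in the finite set $\Sigma+\gamma\Z$.
\end{enumerate}
The position of $y_i$ does not depend on $\alpha_{i+1},\dots,\alpha_m$, and it tends to $p$ as $\alpha_i\to\alpha_1$. The same statements hold with $\alpha$ and $\beta$ exchanged.
\end{lemma}

\begin{proof}
Let $\psi$ be $\alpha(p)+\beta(p)$ rounded up to a multiple of $\gamma$. Take the models of the beads for this $\psi$. Rotate them by a multiple of $\gamma$ so that the two directions in Lemma \ref{model}(b) agree, up to $O(\gamma)$, with the directions from $p$ to $z$ and to $w$. We place the non-pole vertices of each bead as a positive homothetic copy of those in its rotated model. This gives (iv).

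By (\ref{needle}), each edge of the path of neighbors of $z$ makes an angle between $\pi/4$ and $3\pi/4$ with the ray $zp$, pointing toward increasing $\alpha$. The same is then true of their sum, the vector from tip to tip. Likewise this vector makes such an angle with the ray $wp$, pointing toward increasing $\beta$.

Start at $y_1=p$. Having placed $y_i$, attach the next bead at $y_i$, and choose its scale so that $\alpha(y_{i+1})=\alpha_{i+1}$. By the previous paragraph this is possible, and the path $y_1\dots y_m$ has length $O(\eta|zp|)$. There are only finitely many models, so all non-pole vertices lie within $C\eta|zp|$ of $p$, where $C$ depends only on $N$ and the set of chains.

Let $h$ be the distance from $p$ to the line $zw$, so that $h\ge|zp|\sin\gamma$. Moving $p$ by $\eps h$, with $\eps$ small, changes each of $\alpha$ and $\beta$ by a factor $1+O(\eps)$. Thus for small $\eta$ we have (ii), and every non-pole vertex sees $z$ and $w$ within $\gamma$ of the directions in which $p$ sees them. In particular $\beta$ increases from knot to knot, which completes (i).

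Faces not containing a pole are similar to faces of the models. In the other faces the edge directions differ by $O(\gamma)$ from those in the rotated models, so (\ref{needle}) gives (iii).
\end{proof}

\subsection{Drawing a string in a triangle}

Put $K=N/3-c-8$. When we cut a string into chains, we call the beads between consecutive chains \emph{joints}. Suppose that $\eta$ has been chosen for the chains under consideration, and that for each $j$ modulo $N$ we have a \emph{list} of $q$ distinct slopes in the arc $[j\gamma-\eta,j\gamma+\eta]$.

\begin{lemma}\label{string}
Let a string be cut into at most $K$ chains, each with at most $q$ knots. Let $zwx$ be a positively oriented triangle with all angles at most $2\pi/3+c\gamma$. Then the string can be drawn on the side $zw$, with its last knot interior to $zwx$, so that its chains satisfy (iii) and (iv), and every knot is joined to one of the poles by an edge with a listed slope.
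\end{lemma}

\begin{proof}
Choose $0<A\le\alpha(x)$ and $0<B\le\beta(x)$ with $A+B=\pi/3-c\gamma\le\phi$. The rays from $z$ with $\gamma\le\alpha\le A-\gamma$ sweep out at least $A/\gamma-4$ whole arcs. The rays from $w$ with $\gamma\le\beta\le B-\gamma$ sweep out at least $B/\gamma-4$. This makes at least $K$ arcs. Assign them to the chains in order: first those at $z$ by increasing $\alpha$, then those at $w$ by increasing $\beta$.

For each chain, the list in its arc supplies the angles to be prescribed in Lemma \ref{chain}, and so fixes one of the two angles of its starting point. We choose the other angle as follows. For chains with arcs at $z$, take values of $\beta$ which double from chain to chain and are all less than $\min(\gamma,B)/2$. For chains with arcs at $w$, take as $\alpha$ successive interior points of the subdivision of $[A-\min(\gamma,A)/2,\,A]$ into $N$ equal parts. Then both angles grow by a factor of at least $1+N^{-2}$ from each starting point to the next, and from the last one to $(A,B)$.

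Place the chains by Lemma \ref{chain}. By (ii), the last knot of each chain is interior to the triangle formed by $z$, $w$ and the next starting point, and the last knot of the string is interior to $zwx$. Draw the joints by Lemma \ref{anyquad}. All faces are positively oriented, so this is a drawing.
\end{proof}

\section{Slopes and common neighbors}

\subsection{From a triangulation to strings}\label{decomp}

Let $G$ be a plane triangulation with $n\ge D$ vertices and a distinguished outer edge, the \emph{root}. Call a vertex \emph{heavy} if it is an outer vertex or has degree more than $D$, and \emph{light} otherwise. The number of heavy vertices is $h=O(n/N^4)$. A \emph{double} is a light vertex with exactly two heavy neighbors.

By planarity there are $O(h)$ edges between heavy vertices. If $s$ light vertices have three or more heavy neighbors, and send $e$ edges to heavy vertices, then $3s\le e\le2(s+h)$. So $s$ and $e$ are also $O(h)$.

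Form a plane multigraph on the heavy vertices, whose edges are the edges of $G$ between them and the paths of length two through the doubles. By Euler's formula, its faces other than empty digons have total length $O(h)$. Call a face a \emph{link} if it is an empty digon, is bounded by two paths through doubles, and has at most $N^2$ vertices of $G$ in its interior. In $G$ a link is a bead. Its poles are its only heavy vertices, and its tips are its only common neighbors of the poles.

Among the empty digons, $O(h)$ are bounded by an edge of $G$ between heavy vertices, and at most $n/N^2$ contain too many vertices. So the faces other than links have total length $O(n/N^2)$. Call a double \emph{regular} if it has two consecutive links on each side. All but $O(n/N^2)$ doubles are regular. Consequently the number $E$ of vertices which have at least two heavy neighbors, but are not regular doubles, is $O(n/N^2)$.

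A pair of heavy vertices $z,w$, other than the root, is \emph{active} if it has a regular double as a common neighbor. There are $O(h)$ active pairs. For each nonadjacent active pair, choose one of its links which lies between two other links, delete its interior, and insert the edge $zw$. Let $G'$ be the resulting triangulation.

In $G'$, each remaining link of an active pair lies between two nested triangles $zwy$ and $zwx$. On each side of $zw$ on which there are such triangles, call the largest of the triangles $zwx$ a \emph{socket}. Since $x$ is light, a socket determines its pair. The vertices interior to the socket which are common neighbors of $z,w$ in $G$ are the knots of a string, and the rest of the socket is one link. In the same way $G'$ itself is the \emph{root string}, whose knots are all the common neighbors in $G$ of the ends of the root.

We record three properties.
\begin{itemize}
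\item Each inserted edge has a socket on both sides, by the choice of the deleted link.
\item Every regular double $y$ is a knot of a string whose poles are its heavy neighbors $z,w$. This is clear for the root. For an active pair, one of the two links at $y$ survives and lies outside the triangle $zwy$.
\item Any two sockets, being triangles, are nested or have disjoint interiors. A socket contained in a string cannot surround one of its knots, since it would then have both poles as vertices. So it lies in one bead of the string, and this bead is not a link. In particular different strings have disjoint sets of knots.
\end{itemize}
We \emph{reduce} each string by deleting the interiors of the sockets in its beads. The maximal such sockets become faces of the reduced beads.

Suppose that every string has at most $t$ knots, where $t\le n$. Reading each reduced string from its first knot, end a chain as soon as it has at least $t/K$ knots and its last knot is a regular double. This cuts the string into at most $K$ chains, and all joints are links. Each chain has fewer than
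$$q=\lceil t/K\rceil+E+1$$
knots. Note that
\begin{equation}\label{sizes}
Nq=3t+O(n/N),\qquad (K+4)q=t+O(n/N).
\end{equation}
Choose $\eta$ for all these chains by Lemma \ref{chain}.

\begin{lemma}\label{extend}
Fix any lists of size $q$. Suppose the reduced root string, with $m$ knots, is drawn so that its chains satisfy (iii) and (iv). Then the other vertices can be placed to give a drawing of $G$ in which every knot of every other string is joined to a pole by an edge with a listed slope. Apart from these edges, one for each knot, and the $2m$ edges joining the root knots to their poles, the drawing uses at most
$$n-m+O(n/N)+C_N$$
slopes.
\end{lemma}

\begin{proof}
Fill the sockets from the outside in. When we reach a socket it is a face of a bead in a chain, so by (iii) its angles are at most $2\pi/3+c\gamma$. Draw its reduced string by Lemma \ref{string}, and its remaining link by Lemma \ref{anyquad}. This yields a drawing of $G'$.

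At an inserted edge $zw$, both adjacent faces are first faces of strings, so their angles at $z$ and $w$ are less than $\pi/3$. Their union is therefore convex. Remove $zw$ and restore the deleted link by Lemma \ref{anyquad}. We now have a drawing of $G$.

There are $O(h)$ strings, so we used Lemma \ref{anyquad} on $O(Nh)$ links, which have $O(N^3h)=O(n/N)$ edges in all. Every other edge between light vertices is a cheap edge of a chain, and by (iv) these use at most $C_N$ slopes.

It remains to count the edges with a heavy endpoint. Setting aside $O(n/N^2)$ of them, the other endpoint is either a light vertex with just one heavy neighbor, or a regular double. A vertex of the first kind contributes one edge. A regular double contributes no edge to our count if it is a root knot, and one edge otherwise. This makes at most $n-m$ edges.
\end{proof}

\subsection{Prescribed outer face}

\begin{theorem}\label{fixed}
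Let $G$ be a plane triangulation with $n$ vertices in which any two vertices have at most $t$ common neighbors. Then $G$ has a drawing with at most $n+3t+o(n)$ slopes, where the error term is uniform in $G$ and $t$. For every $8\le t\le n/3$ there is such a $G$ needing at least $n+3t-4$ slopes.
\end{theorem}

\begin{proof}
We may assume $t\le n$. Choose any root and any lists. Draw the reduced root string inside an equilateral triangle by Lemma \ref{string}, and apply Lemma \ref{extend}. Each root knot has at most one edge to a pole with an unlisted slope. By (\ref{sizes}) the number of slopes is at most $n+3t+O(n/N)+C_N$. Since $N$ is arbitrary, the upper bound follows.

For the lower bound, start from $K_4$. In each of its three inner faces stack $t-2$ vertices, each one in the face which currently contains the outer edge. Then choose a face $auv$ with exactly one outer vertex $a$. Stack the remaining $n-3t+2$ vertices in it, each one in the face formed by $a$ and the two most recent vertices, starting from $u,v$. Two outer vertices have $t$ common neighbors, and all inner vertices have degree at most $8$. There are $n+3t-4$ edges incident with outer vertices. As observed in \cite{DESW}, such edges have distinct slopes in every drawing, since the three corners of a triangle sweep out arcs of slopes with disjoint interiors.
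\end{proof}

\subsection{Choosing the outer face}

If the outer face is free, we can put it in the middle of the longest string, and let the two halves supply each other's slopes.

\begin{theorem}\label{free}
Every planar graph with $n$ vertices has a drawing with at most $(\frac53+o(1))n$ slopes.
\end{theorem}

\begin{proof}
Deleting edges creates no slopes, so we may assume that the graph is a triangulation of the sphere. Let $z,w$ be a pair of vertices with the largest number $t$ of common neighbors. If $t\le n/5$, apply Theorem \ref{fixed} with any outer face. So assume $t>n/5$, with $n$ large in terms of $N$.

The paths from $z$ to $w$ through their common neighbors cut the sphere into $t$ quadrilaterals. If $zw$ is an edge, the quadrilateral containing it consists of two faces. If not, choose a quadrilateral with at most four interior vertices, and temporarily replace its interior by the edge $zw$. Number the common neighbors $y_1,\dots,y_t$ cyclically, with $zw$ between $y_t$ and $y_1$. By averaging, there is a $k$ within $\sqrt n$ of $t/2$ such that the three beads between $y_k$ and $y_{k+3}$ have $O(\sqrt n)$ vertices in all.

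Let $G^+$ be the triangulation bounded by $zwy_k$ and containing $y_1$. Let $G^-$ be the one bounded by $zwy_{k+3}$ and containing $y_t$. Apply Section \ref{decomp} to both, with root $zw$. All strings have at most $t$ knots, and we use this $t$ in cutting them into chains. Use the larger of the two values of $q$ and the smaller of the two values of $\eta$; then (\ref{sizes}) still holds. Each root string has $t/2+O(\sqrt n)$ knots, hence at most $K/2+2$ chains.

Draw $zw$ horizontally with $z$ on the left. Reflecting the sphere if necessary, we draw $G^+$ above it and $G^-$ below it. We place the $i$th chains of the two root strings together. Write $\alpha_j,\beta_j$ for the angles at $z,w$ of the $j$th knot of the upper chain, and $\alpha'_j,\beta'_j$ for those of the lower chain. The edges from these knots to the poles have slopes
$$\alpha_j,\quad-\beta_j,\quad-\alpha'_j,\quad\beta'_j.$$
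Start with $\alpha_1=\beta_1=\alpha'_1=i\gamma$ and $\beta'_1=i\gamma+\tau$, where $\tau>0$ is small. This is allowed in Lemma \ref{chain}, since $(K+5)\gamma\le\phi$. Now extend the two chains alternately, prescribing
$$\alpha_{j+1}=\beta'_j,\qquad \alpha'_{j+1}=\beta_{j+1}.$$
We have $\alpha_2>\alpha_1$, and by (i) each increase of an angle at $z$ produces an increase of the angle at $w$. So both prescribed sequences are increasing. When one chain runs out, or if it is absent, continue the other with increments $\tau$. For small $\tau$ all these angles are within $\eta$ of $i\gamma$.

The edges from the knots of these two chains to the poles use at most $q$ slopes in the arc around $i\gamma$, and at most $q$ in the arc around $-i\gamma$. Different values of $i$ use different arcs. We may therefore choose the lists to contain all these slopes, of which there are at most $(K+4)q$. Both angles increase from each chain to the next, so the joints can be drawn by Lemma \ref{anyquad}.

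Apply Lemma \ref{extend} to $G^+$ and $G^-$ with the same lists. The two root strings have $t-2$ knots together, so at most $n-t+O(n/N)+C_N$ unlisted slopes are used. The other strings have at most $n-t$ knots together, so the listed slopes not already counted number at most
$$\min\big(Nq,\ (K+4)q+n-t\big)=\min(3t,n)+O(n/N).$$

It remains to draw the omitted beads. If $zw$ was inserted, the quadrilateral formed by $z,y_t,w,y_1$ is convex, and we restore its interior by Lemma \ref{anyquad}. Separately, the bead between $y_{k+1}$ and $y_{k+2}$, together with an edge $zw$, is a triangulation of the sphere. Take any drawing of it in which a face of the bead is the outer face. Map our drawing of $G^+\cup G^-$ affinely into the two faces at $zw$, flattening it toward $zw$ until $y_k$ is interior to $zwy_{k+1}$ and $y_{k+3}$ is interior to $zwy_{k+2}$. This does not change its number of slopes. Fill in the last two beads by Lemma \ref{anyquad}, and omit $zw$ if it is not an edge of the graph. These steps add $O(\sqrt n)$ edges.

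The total number of slopes is at most
$$\min(n+2t,\ 2n-t)+O(n/N)+O(\sqrt n)+C_N.$$
The minimum is at most $5n/3$, and $N$ is arbitrary.
\end{proof}

The two proofs give $n+o(n)$ slopes both when $t=o(n)$ and when $t=n-o(n)$. The loss in between comes from the few longest strings, for which we have made no attempt to choose the slopes jointly.

\begin{conjecture}
Every planar graph with $n$ vertices has a drawing with $n+o(n)$ slopes.
\end{conjecture}

By the lower bound in \cite{DESW}, this would be optimal.

\end{document}
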